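\documentclass[oneside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathabx,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathfrak s}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ep}{\varepsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\CSD}{\mathcal L}
\newcommand{\hmred}{HM^{\mathrm{red}}}
\newcommand{\spinc}{\mathrm{spin}^c}
\DeclareMathOperator{\Lef}{Lef}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\scal}{scal}
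\DeclareMathOperator{\grad}{grad}

\title{A vanishing theorem and the monopole Lefschetz number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin, Ruberman, and Saveliev expressed the monopole Lefschetz number of the covering involution on a double branched cover of $S^3$ through the Murasugi signature and the Fr{\o}yshov invariants. We give a short proof of their formula, and show that it holds for each spin structure separately. The main step is to find a metric and a perturbation for which the involution fixes no irreducible monopole and the Dirac operator on the branched cover of the 4-ball has index zero. Both properties follow from the Weitzenb\"ock formula and a Hardy inequality.
\end{abstract}

\maketitle

\section{Introduction}
An orientation preserving diffeomorphism of a 3-manifold induces an automorphism of its monopole Floer homology \cite{KM}. The reduced homology is finite dimensional, so this automorphism has a Lefschetz number. For the covering translation of a double branched cover of the 3-sphere, that number was determined by Lin, Ruberman, and Saveliev \cite[Theorem A]{LRS}. The purpose of this paper is to give a short proof of their theorem.

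\begin{introthm}\label{T:A}
Suppose that the double branched cover $Y$ of a non-empty link $L\subset S^3$ is a rational homology sphere, and let $\tau$ be its covering translation. Then
\[
\Lef\big(\tau_*:\hmred(Y)\to\hmred(Y)\big)\;=\;\frac{2^{|L|}}{16}\,\xi(L)\;-\;\sum_{\s}\,h(Y,\s).
\]
Here $|L|$ is the number of components, $\xi(L)$ is the Murasugi signature, $h$ is the Fr{\o}yshov invariant, and $\s$ runs over the spin structures on $Y$. For a knot $K$, the right hand side is $\sign(K)/8-h(Y)$.
\end{introthm}

Floer homology is taken with rational coefficients, Lefschetz numbers refer to its canonical mod 2 grading, and $Y$ is oriented by the covering map.

Our argument gives a finer statement. A \emph{quasi-orientation} $\ell$ of $L$ is an orientation up to overall reversal. It determines a link signature $\sigma(\ell)$ and a spin structure $\s_\ell$ on $Y$; see Section \ref{S:spin}.

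\begin{introthm}\label{T:B}
Under the same hypothesis, every quasi-orientation $\ell$ of $L$ satisfies
\[
\Lef\big(\tau_*:\hmred(Y,\s_\ell)\to\hmred(Y,\s_\ell)\big)\;=\;\frac18\,\sigma(\ell)\;-\;h(Y,\s_\ell).
\]
\end{introthm}

\subsection{An outline of the proof}
We compute the trace on the Floer chain complex. If the metric and the perturbation are invariant, only the critical points fixed by $\tau$ contribute. The reducible ones account for the Fr{\o}yshov invariant, and for the index of a Dirac operator plus $\sigma(\ell)/8$. The operator lives on the double cover $W$ of the 4-ball branched along a Seifert surface. It therefore suffices to arrange that no irreducible critical point is fixed and that the index is zero.

This is plausible because invariant objects live on the quotients $S^3$ and $D^4$, which have positive scalar curvature. The pulled back metric, however, has cone angle $4\pi$ along the branch set, and smoothing it creates negative curvature. Twisting the Dirac operator by a 1-form $a$ moves all of this negative curvature onto one of the two components of the spinor. For an invariant spinor, that component is an odd function on each normal disk, so it obeys a Hardy inequality. If the cone angle is changed slowly enough, the Hardy inequality outweighs the curvature.

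There are two ways to lift $\tau$ to an involution of the spinor bundle, $\iota$ and $-\iota$, and they call for the opposite twists $a$ and $-a$. We treat both at once by adding the non-local term $\rho(a)\iota$ to the Dirac operator, where $\rho$ is Clifford multiplication.

\subsection{Earlier work and an application}
The proof in \cite{LRS} is a skein induction. It constructs an equivariant surgery exact triangle over $\Q$, derives skein relations up to universal constants, and evaluates the constants on Montesinos links, with input from Heegaard Floer theory. The closest work to ours is the sequel \cite{LRS2}, which treats cyclic branched covers of knots in homology spheres. The idea of reducing to invariant monopoles, or equivalently to monopoles on the quotient orbifold, is used there, building on Baldridge \cite{Bal}. Those monopoles are counted by gluing along a torus, the relevant $\eta$-invariants are computed separately, and the splitting theorem of \cite{LRS0} converts the result into a Lefschetz number. Ma \cite{Ma} independently computed the same mapping torus invariant by a surgery formula. Both of these results concern knots. The proof below uses none of these tools, and its only gauge theoretic input is the construction of Floer homology in \cite{KM}.

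Several of our ingredients have precedents. The linear part of our Hardy inequality is due to Laptev and Weidl \cite{LW}. Spreading a change of metric over many scales goes back to Gromov and Lawson \cite{GL}, and Seiberg--Witten vanishing theorems that tolerate small wells of negative curvature appear in Ruberman \cite{Rub}. The truncation in Section \ref{S:trace} is the one used in \cite{LRS0, LRS}. The rank one theorem of Iida and Taniguchi \cite{IT} may be viewed as a cohomological counterpart, for knots, of our vanishing theorem.

Theorem \ref{T:B} has the following immediate consequence.

\begin{introcor}
If $\hmred(Y)=0$, then $h(Y,\s_\ell)=\sigma(\ell)/8$ for every quasi-orientation $\ell$.
\end{introcor}

In terms of the Heegaard Floer correction term $d=-2h$ (see \cite[Remark 1.1]{LRS}), this reads $d(Y,\s_\ell)=-\sigma(\ell)/4$. That equality was proved for quasi-alternating links by Lisca and Owens \cite{LO}. Hanselman, Marengon, and Wong \cite[Question 1.2]{HMW} asked whether it holds whenever $Y$ is an $L$-space.

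\subsection{Organization of the paper}
In Section \ref{S:proof} we deduce Theorems \ref{T:A} and \ref{T:B} from Proposition \ref{P:key}, which provides the required metric and perturbation. The metric is built in Section \ref{S:vanish}, where the vanishing theorem is proved. The perturbation is built in Section \ref{S:pert}.


\section{Fixed critical points and the proof of Theorem \ref{T:A}}\label{S:proof}

\subsection{Spin structures}\label{S:spin}
Orient $L$ according to $\ell$, and choose a connected Seifert surface with Seifert matrix $V$. Pushing its interior into $D^4$ and attaching a product end, we obtain a surface $F$ in $M=D^4\cup([0,\infty)\times S^3)$. Let $\pi:W\to M$ be the double cover branched along $F$. We write $\tau$ for its covering translation as well, and identify $F$ and $L$ with their preimages. The manifold $W$ is simply connected and has intersection form $V+V^{T}$; see \cite{AK, KT}. Hence $\sign W=\sigma(\ell)$, and $W$ has a unique spin structure. Its restriction to $Y$ is $\s_\ell$. (This is Turaev's spin structure \cite{Tur}; see \cite{DO}.)

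For any invariant metric on $W$, the involution $\tau$ lifts to the spin bundle. Over a point of $F$ the lift covers a half-turn of the normal plane, so it acts on spinors as $\pm\rho(e^1)\rho(e^2)$, where $e^1,e^2$ is an oriented orthonormal conormal frame. The sign is constant because $F$ is connected. Multiplying the lift by $\pm i$, we obtain a unitary involution $\iota$ of the spinor bundle which covers $\tau$, preserves the spin connection, and satisfies
\begin{equation}\label{E:iota}
\iota=i\rho(e^1)\rho(e^2)\quad\text{over } F.
\end{equation}
When the metric has a product end, $\iota$ restricts to the spinor bundle of $Y$, and \eqref{E:iota} holds over $L$.

\begin{lem}\label{L:spin}
The map $\ell\mapsto\s_\ell$ is a bijection from the quasi-orientations of $L$ to the spin structures on $Y$. These are distinct as $\spinc$ structures, and they are the only $\spinc$ structures preserved by $\tau$.
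\end{lem}

\begin{proof}
The two spin lifts of $\tau$ single out two opposite orientations of the normal bundle of $L$, as above. Thus $\s_\ell$ determines $\ell$, and the map is injective. The matrix $V+V^T$ presents $H_1(Y;\Z)$ and is congruent mod 2 to the intersection form of $F$, whose nullity is $|L|-1$. So $Y$ has $2^{|L|-1}$ spin structures, and the map is bijective.

By the transfer, $1+\tau_*$ factors through $H_1(S^3;\Z)=0$. Hence $\tau$ acts as $-1$ on $H_1(Y;\Z)\cong H^2(Y;\Z)$, and it preserves $\s_\ell+x$ if and only if $2x=0$. Since $b_1(Y)=0$, the Bockstein map identifies $H^1(Y;\Z/2)$ with the group of such $x$.
\end{proof}

\subsection{The trace on the Floer complex}\label{S:trace}
We recall what we need from \cite{KM}; a summary for rational homology spheres is in \cite[Section 2.2]{LRS0}. Write connections on the spinor bundle of $\s_\ell$ as the spin connection plus an imaginary 1-form $b$. Since $b_1(Y)=0$, the space of configurations modulo gauge is $\V/S^1$, where
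\[
\V=\{(b,\psi)\mid d^*b=0\},
\]
and $\tau$ acts by $(b,\psi)\mapsto(\tau^*b,\iota\psi)$. Thus an irreducible point is fixed exactly when $\tau^*b=b$ and $\iota\psi=\pm\psi$.

Let $\q$ be a perturbation of the Chern--Simons--Dirac functional $\CSD$ that vanishes on the reducibles. Then $(0,0)$ is the only reducible critical point, and the spinor part of the Hessian there is a perturbed Dirac operator $D_\q$. The perturbation is \emph{admissible} if all critical points in the blow-up are non-degenerate and all moduli spaces of trajectories are regular. In that case the following facts hold.

\begin{enumerate}
\item The eigenvalues $\cdots<\lambda_{-1}<0<\lambda_0<\cdots$ of $D_\q$ are simple, and they label the reducible critical points $\fa_j$ in the blow-up. These generate the complex $\overline C$, whose differential is zero. The complex $\widecheck C$ is generated by the finitely many irreducible critical points and the $\fa_j$ with $j\ge0$. The latter have even mod 2 grading and rational grading $\gr(\fa_0)+2j$.

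\item The image of $i_*:\overline{HM}\to\widecheck{HM}$ has dimension one in each degree $-2h(Y,\s_\ell)+2j$ with $j\ge0$, and is zero in all other degrees. The cokernel of $i_*$ is $\hmred(Y,\s_\ell)$.

\item Let $\ind(W,\q)$ be the complex $L^2$ index of the spin Dirac operator on $W$, perturbed so as to equal $\partial_t+D_\q$ far along the end. Then
\begin{equation}\label{E:gr}
\gr(\fa_0)=-2\ind(W,\q)-\tfrac14\sign W.
\end{equation}
This is \cite[Definition 28.3.1]{KM}: the formal dimension subtracted there is $2\ind(W,\q)-b^+(W)$, and the remaining terms add up to $-b^+(W)-\frac14\sign W$.

\item If $\tau$ preserves the metric and $\q$, it acts on $\overline C$ and $\widecheck C$ by permuting the generators up to sign. This action induces $\tau_*$, because the product cobordism induces the identity. Each $\fa_j$ is fixed, with sign $+1$. Indeed, at a reducible the linearized operator is the sum of a complex linear part and a de Rham part, and $H^1(Y;\R)=0$, so the orientation set has a canonical element \cite[Section 20.3]{KM}.
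\end{enumerate}

\begin{pro}\label{P:key}
There exist a $\tau$-invariant metric on $W$ with a product end, and a $\tau$-invariant admissible perturbation $\q$ on $(Y,\s_\ell)$ vanishing on the reducibles, such that $\tau$ fixes no irreducible critical point and $\ind(W,\q)=0$.
\end{pro}

Sections \ref{S:vanish} and \ref{S:pert} are devoted to this proposition. We first derive the theorems from it.

\begin{proof}[Proof of Theorem \ref{T:B}]
Use the data of Proposition \ref{P:key}, so that $\gr(\fa_0)=-\sigma(\ell)/4$ by \eqref{E:gr}. Take $m$ so large that $n=\gr(\fa_0)+2m$ exceeds $-2h(Y,\s_\ell)$, the degrees of all irreducible generators, and all degrees occurring in $\hmred$. Since $\widecheck C_{n+1}=0$, the homology of the finite dimensional subcomplex $\widecheck C_{\le n}$ is $\widecheck{HM}_{\le n}$.

On $\widecheck C_{\le n}$, the irreducibles contribute nothing to the Lefschetz number and each of $\fa_0,\ldots,\fa_m$ contributes $1$. On homology, $\tau_*$ is the identity on the image of $i_*$, which is evenly graded and has total dimension $n/2+h(Y,\s_\ell)+1$ in degrees at most $n$. The Hopf trace formula gives
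\[
m+1=\Lef\big(\tau_*\mid\hmred(Y,\s_\ell)\big)+\frac n2+h(Y,\s_\ell)+1.
\]
The theorem follows because $m-n/2=\sigma(\ell)/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
The $\spinc$ structures not preserved by $\tau$ contribute nothing to the trace. By Lemma \ref{L:spin}, the Lefschetz number on $\hmred(Y)$ is therefore the sum over $\ell$ of the numbers in Theorem \ref{T:B}. The Murasugi signature \cite{Mur} is $\xi(L)=\sigma(\ell)+\sum_{i<j}\operatorname{lk}(K_i,K_j)$ for any $\ell$, where the $K_i$ are the components of $L$. The linking numbers cancel when we sum over $\ell$, so $\sum_\ell\sigma(\ell)=2^{|L|-1}\xi(L)$.
\end{proof}


\section{A vanishing theorem on the branched cover}\label{S:vanish}
For an imaginary 1-form $c$, let $\nabla_c$ be the spin connection twisted by $c$, and let $D_c=D+\rho(c)$ be its Dirac operator. On $W$ these act on the full spinor bundle $S^+\oplus S^-$. The Weitzenb\"ock formula reads
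\begin{equation}\label{E:W}
D_c^2=\nabla_c^*\nabla_c+\tfrac14\scal+\rho(dc).
\end{equation}

\begin{thm}\label{T:vanish}
There exist a $\tau$-invariant metric on $W$ with a product end, and a $\tau$-invariant imaginary 1-form $a$ on $W$ pulled back from $Y$ over the end, with the following property. Let $Z$ be either $W$ or $Y$. Let $\psi$ be a smooth compactly supported spinor on $Z$ with $\iota\psi=\pm\psi$, and $b$ a $\tau$-invariant imaginary 1-form on $Z$ with $|db|\le|\psi|^2$. Then
\begin{equation}\label{E:main}
\int_Z\Big(|\nabla_{b\pm a}\psi|^2+\big\langle\big(\tfrac14\scal\pm\rho(da)\big)\psi,\psi\big\rangle+\tfrac12|\psi|^4\Big)\;\ge\;\frac12\int_Z|\psi|^2.
\end{equation}
\end{thm}

The construction depends on a small parameter $\ep>0$. In this section, $C$ denotes various constants independent of $\ep$. All the geometric data are translation invariant along the end, so our estimates are uniform on $W$.

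\subsection{The metric and the 1-form}
Give $M$ a metric $g_0$ with $\scal\ge4$ and a round cylindrical end, by capping off a thin cylinder. Let $g_F$ be the induced metric on $F$. Choose an oriented orthonormal framing of the normal bundle of $F$, translation invariant along the end. The normal exponential map identifies a neighborhood of $F$ with $F\times\{r\le r_0\}$, with polar coordinates $(r,\vartheta)$ on the disk. Its preimage in $W$ is again $F\times\{r\le r_0\}$. We use $r$ and $\theta=\vartheta/2$ as smooth polar coordinates there, so that $\tau$ is the rotation $\theta\mapsto\theta+\pi$.

Choose a smooth function $w(r)$ such that
\[
w(r)=r\ \text{ near }0,\qquad 0\le w''(r)\le\ep^3/r,\qquad w'(r)=2-\ep\ \text{ for } r\ge\ep^2.
\]
This is possible because $\int_0^{\ep^2}dr/r$ diverges. Then $r\le w\le2r$, and for $r\ge\ep^2$ we have $w=(2-\ep)r-c_0$ with $0\le c_0\le\ep^2$. The metric $dr^2+w^2d\theta^2$ on the disk is smooth, and its Gauss curvature $\kappa=-w''/w$ satisfies
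\begin{equation}\label{E:kappa}
-\frac{\ep^3}{r^2}\le\kappa\le0,\qquad\frac1{2\pi}\int_{r\le\ep}|\kappa|=1-\ep.
\end{equation}
Let $\chi=\chi_0(r/\ep)$, where $\chi_0$ is a fixed cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
\[
g=\chi\cdot(g_F+dr^2+w^2d\theta^2)+(1-\chi)\cdot\pi^*g_0,\qquad
\omega=\frac i2\,d\big(\chi\cdot(w'-2)\big)\wedge d\theta.
\]
The 2-form $\omega$ is smooth, closed, and invariant. The invariant real cohomology of $W$ is that of $M$, so $\omega=da$ for some $a$. Since $H^1(Y;\R)=0$, we can take $a$ to be pulled back from $Y$ over the end. By averaging, we can also take it to be invariant.

We now estimate the endomorphism $\mathcal R_\pm=\frac14\scal\pm\rho(\omega)$ in three regions. The estimates hold on both $W$ and $Y$.

\smallskip\noindent
\emph{Outside the tube $r\le2\ep$.} Here $g=\pi^*g_0$ and $\omega=0$, so $\mathcal R_\pm\ge1$.

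\smallskip\noindent
\emph{The shell $\ep\le r\le2\ep$.} Viewed as a tensor on $M$, the difference $g-g_0$ equals
\[
\chi\cdot\big(g_F+dr^2+r^2d\vartheta^2-g_0\big)+\chi\cdot\big((w/2r)^2-1\big)\,r^2d\vartheta^2.
\]
The first bracket is a fixed smooth tensor vanishing on $F$, and $w/2r=1-\ep/2-c_0/2r$. In Cartesian coordinates on the disk, the derivatives of $g-g_0$ of order $j=0,1,2$ are therefore bounded by $C\ep^{1-j}$, whence $|\scal|\le C/\ep$. Also $\omega=-\frac i2\,\ep\,d\chi\wedge d\theta$ has norm at most $C/\ep$. Thus $\mathcal R_\pm\ge-C/\ep$.

\smallskip\noindent
\emph{The core $r\le\ep$.} Here $g$ is a product, and $\omega=-\frac i2\,\kappa\,e^1\wedge e^2$ for an oriented orthonormal coframe on the disk. The Hermitian involution $\gamma=i\rho(e^1)\rho(e^2)$ is parallel and commutes with $\iota$. We have $\rho(\omega)=-\frac12\kappa\gamma$ and $\scal=\scal_F+2\kappa$, so
\[
\mathcal R_\pm=\tfrac14\scal_F+\tfrac12\,\kappa\,(1\mp\gamma).
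\]
Let $v$ be the component of $\psi$ in the $(\mp1)$-eigenbundle of $\gamma$. By \eqref{E:kappa},
\begin{equation}\label{E:core}
\langle\mathcal R_\pm\psi,\psi\rangle\ge-C|\psi|^2-\ep^3\,\frac{|v|^2}{r^2}.
\end{equation}

\subsection{A Hardy inequality}
Let $\psi$ and $b$ be as in Theorem \ref{T:vanish}, and write $\nabla=\nabla_{b\pm a}$.

\begin{lem}\label{L:hardy}
On each normal disk $\Delta=\{x\}\times\{r\le\ep\}$,
\[
\int_\Delta\frac{|v|^2}{r^2}\;\le\;\frac{16}{\ep^2}\int_\Delta\big(|\nabla\psi|^2+|\psi|^4\big).
\]
\end{lem}

\begin{proof}
Trivialize the $(\mp1)$-eigenbundle of $\gamma$ over $\Delta$ by radial parallel transport for $\nabla$. The involution $\iota$ preserves $\nabla$, and by \eqref{E:iota} it acts as $\mp1$ on the central fiber. Since $\iota\psi=\pm\psi$, the section $v$ becomes an \emph{odd} function on $\Delta$.

On this eigenbundle, the curvature of $\nabla$ along $\Delta$ is a scalar 2-form. The spin connection and $a$ each contribute a form of norm $|\kappa|/2$, and $b$ contributes one of norm at most $|\psi|^2$. So the connection form is a rotation-by-$\pi$ invariant scalar 1-form. Denote its integral around $\partial\Delta_r$ by $2\pi i\,\Phi(r)$, where $\Delta_r\subset\Delta$ is the disk of radius $r$. Put $m=\big(\int_\Delta|\psi|^4\big)^{1/2}$, which we may assume is positive. The area of $\Delta_r$ is at most $2\pi r^2$, so Stokes' theorem, \eqref{E:kappa}, and the Cauchy--Schwarz inequality give
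\[
|\Phi(r)|\le1-\ep+\frac{mr}{\sqrt{2\pi}}.
\]

First suppose that $r\le r_1=\ep/m$. Then $|\Phi(r)|\le1-\ep/2$. After a gauge transformation of period $\pi$ on the circle $\partial\Delta_r$, we have $\nabla_\theta=\partial_\theta+i\Phi(r)$, and $v$ is still odd. Only odd Fourier modes $k$ occur in $v$, and these satisfy $|k+\Phi(r)|\ge\ep/2$. Since $w\le2r$,
\[
\int_{\partial\Delta_r}|\nabla\psi|^2\;\ge\;\int_{\partial\Delta_r}\frac{|\nabla_\theta v|^2}{w^2}\;\ge\;\frac{\ep^2}{16}\int_{\partial\Delta_r}\frac{|v|^2}{r^2}.
\]
On the rest of $\Delta$, if there is any, the Cauchy--Schwarz inequality gives
\[
\int_{\Delta\cap\{r\ge r_1\}}\frac{|v|^2}{r^2}\;\le\;m\left(\int_{r_1}^\infty\frac{4\pi r\,dr}{r^4}\right)^{1/2}=\frac{\sqrt{2\pi}}{\ep}\int_\Delta|\psi|^4.
\]
Integrate the first estimate in $r$ and add the second.
\end{proof}

\subsection{Proof of Theorem \ref{T:vanish}}
On $F\times\{r\le r_0\}$, the metric $g$ is equivalent to $g_F+dr^2+r^2d\theta^2$, uniformly in $\ep$. On the flat disk of radius $r_0$, H\"older's inequality and the Sobolev embedding $L^2_1\subset L^8$ give
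\[
\int_{r\le2\ep}u^2\;\le\;C\ep^{3/2}\,\|u\|^2_{L^8}\;\le\;C\ep^{3/2}\int_{r\le r_0}\big(|du|^2+u^2\big).
\]
Take $u=|\psi|$, use Kato's inequality $|du|\le|\nabla\psi|$, and integrate over $F$ or over $L$. This yields
\[
\frac1\ep\int_{r\le2\ep}|\psi|^2\;\le\;C\ep^{1/2}\int_Z\big(|\nabla\psi|^2+|\psi|^2\big).
\]
This inequality controls the terms of size $C/\ep$ and $C$ in our estimates for $\mathcal R_\pm$, while Lemma \ref{L:hardy} controls the last term of \eqref{E:core}. Hence the left hand side of \eqref{E:main} is at least
\[
\int_Z\Big((1-C\ep^{1/2}-16\ep)\,|\nabla\psi|^2+(1-C\ep^{1/2})\,|\psi|^2+(\tfrac12-16\ep)\,|\psi|^4\Big).
\]
The theorem follows by taking $\ep$ small. \qed

\medskip
From now on we fix such an $\ep$, and consider the operator on spinors
\[
P=\rho(a)\,\iota.
\]
Since $a$ is invariant, $P$ is self-adjoint and commutes with $\iota$. On the $(\pm1)$-eigenspace of $\iota$, the operator $D+P$ equals $D_{\pm a}$.

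\begin{cor}\label{C:index}
The operator $D+P$ is invertible on $Y$, and the $L^2$ index of $D^++P$ on $W$ is zero.
\end{cor}

\begin{proof}
Apply \eqref{E:main} with $b=0$ to $t\psi$, divide by $t^2$, and let $t\to0$. By \eqref{E:W}, we obtain $\|(D+P)\psi\|^2\ge\frac12\|\psi\|^2$ on each eigenspace of $\iota$. The eigenspaces are orthogonal and preserved by $D+P$, so the estimate holds for all compactly supported $\psi$, and by density for all $\psi\in L^2_1$. On $Y$, this proves invertibility, which in turn makes $D^++P$ Fredholm on $W$. On $W$, it shows that the kernel and the cokernel are zero.
\end{proof}


\section{Construction of the perturbation}\label{S:pert}
It remains to replace $P$ by a perturbation of the kind allowed in \cite{KM}. On a rational homology sphere, a \emph{cylinder function} is a smooth, compactly supported, $S^1$-invariant function of finitely many linear coordinates on $\V$, each given by the $L^2$ pairing with a smooth section. Their gradients are the basic perturbations of \cite[Section 11.1]{KM}. In this section, constants may depend on the metric and on $a$, and unmarked norms are $L^2$ norms on $Y$.

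\subsection{Approximation by a cylinder function}
Define an imaginary 1-form $\mu(\psi)$ by $\langle c,\mu(\psi)\rangle=\frac12\langle\rho(c)\psi,\psi\rangle$ for all $c$. Recall that
\begin{equation}\label{E:mu}
|\mu(\psi)|=\tfrac12|\psi|^2\qquad\text{and}\qquad|d^*\mu(\psi)|=|\operatorname{Im}\langle D_b\psi,\psi\rangle|.
\end{equation}
Let $\Pi$ be the orthogonal projection onto coclosed forms. If $f$ is an $S^1$-invariant function of $\psi$ alone, the critical points of $\CSD+f$ on $\V$ are the solutions of
\begin{equation}\label{E:sw}
*db+\Pi\mu(\psi)=0,\qquad D_b\psi+\grad f(\psi)=0.
\end{equation}
Since $\rho(*c)=-\rho(c)$, the first equation gives
\begin{equation}\label{E:quartic}
\int_Y\langle\rho(db)\psi,\psi\rangle=2\,\|\Pi\mu(\psi)\|^2.
\end{equation}
Together with \eqref{E:W}, this implies that
\begin{equation}\label{E:apriori}
\|\nabla_b\psi\|^2+2\,\|\Pi\mu(\psi)\|^2\le\|D_b\psi\|^2+C\|\psi\|^2.
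\end{equation}

Let $p_N$ be the spectral projection of $D$ for the interval $[-N,N]$. For $R>0$, set
\[
f_\infty(\psi)=\tfrac12\,\chi_0\big(\|\psi\|^2/R\big)\,\langle P\psi,\psi\rangle_{L^2},\qquad f_N(\psi)=f_\infty(p_N\psi).
\]
Each $f_N$ is a $\tau$-invariant cylinder function vanishing on the reducibles, and its perturbed Dirac operator is $D+p_NPp_N$. The inclusion $L^2_1\subset L^2$ is compact, so these operators converge to $D+P$ in norm as maps $L^2_1\to L^2$. By Corollary \ref{C:index}, they are uniformly invertible for large $N$.

\begin{lem}\label{L:approx}
For a suitable $R$ and all large $N$, no irreducible critical point of $\CSD+f_N$ is fixed by $\tau$.
\end{lem}

\begin{proof}
We first treat $f_\infty$. Its gradient is $tP\psi+\lambda\psi$, where the real numbers $t\in[0,1]$ and $\lambda$ depend on $\psi$, and $|\lambda|$ has a bound independent of $R$. Let $(b,\psi)$ solve \eqref{E:sw} for $f_\infty$, with $\tau^*b=b$ and $\iota\psi=\pm\psi$. Then $D_b\psi=\mp t\rho(a)\psi-\lambda\psi$, so $\mu(\psi)$ is coclosed by \eqref{E:mu}. Now \eqref{E:apriori} gives $\|\psi\|^4_{L^4}\le C\|\psi\|^2$, and hence a bound on $\|\psi\|^2$ independent of $R$. Fix $R$ larger than this bound. Then $t=1$ and $\lambda=0$, so that
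\[
D_{b\pm a}\psi=0\qquad\text{and}\qquad|db|=\tfrac12|\psi|^2.
\]
By \eqref{E:W} and \eqref{E:quartic}, the left hand side of \eqref{E:main} equals $\|D_{b\pm a}\psi\|^2=0$. Theorem \ref{T:vanish} forces $\psi=0$, and then $b=0$.

Now suppose that, for a sequence $N\to\infty$, there are fixed irreducible solutions $(b_N,\psi_N)$ for $f_N$. The map $\grad f_\infty:L^2\to L^2$ is bounded and continuous, and $\grad f_N=p_N\circ\grad f_\infty\circ p_N$. Thus $\|D_{b_N}\psi_N\|\le C$. By \eqref{E:mu} and the embedding $L^{4/3}\subset L^2_{-1}$,
\[
\|(1-\Pi)\mu(\psi_N)\|\le C\,\|d^*\mu(\psi_N)\|_{L^{4/3}}\le C\,\|\psi_N\|_{L^4}.
\]
Combining this with \eqref{E:apriori}, we find
\[
\tfrac14\|\psi_N\|^4_{L^4}=\|\mu(\psi_N)\|^2\le C+C\|\psi_N\|^2_{L^4}.
\]
Therefore $\|\psi_N\|_{L^4}$, $\|db_N\|$, and $\|\nabla_{b_N}\psi_N\|$ are bounded, and so $(b_N,\psi_N)$ is bounded in $L^2_1$. A subsequence converges weakly in $L^2_1$ and strongly in $L^4$. The limit is a fixed solution for $f_\infty$, smooth by elliptic regularity, so it is $(0,0)$.

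For large $N$ in this subsequence the cut-off is inactive, and the Dirac equation becomes $(D+p_NPp_N)\psi_N=-\rho(b_N)\psi_N$. Uniform invertibility gives
\[
\|\psi_N\|_{L^2_1}\le C\,\|b_N\|_{L^4}\|\psi_N\|_{L^2_1}.
\]
Since $\|b_N\|_{L^4}\to0$, this contradicts $\psi_N\ne0$.
\end{proof}

\subsection{Equivariant transversality}
Because $\tau$ acts freely on the irreducible critical points, transversality can be achieved equivariantly. A similar use of a free involution is made in \cite{FLin}.

\begin{lem}\label{L:trans}
Let $f$ be a $\tau$-invariant cylinder function vanishing on the reducibles. Suppose that its perturbed Dirac operator is invertible and that $\tau$ fixes no irreducible critical point of $\CSD+f$. Then $\grad f$ can be approximated by $\tau$-invariant admissible perturbations which vanish on the reducibles and have the same two properties.
\end{lem}

\begin{proof}
Form a large Banach space of perturbations, as in \cite[Section 11.6]{KM}, from a countable family of cylinder functions that contains $f$ and is preserved by $\tau$. Let $\mathcal P$ be the closed subspace of invariant perturbations vanishing on the reducibles. By averaging, $\mathcal P$ contains approximations to the gradient of any invariant sum of cylinder functions vanishing on the reducibles.

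The two properties persist near $\grad f$ in $\mathcal P$. This is clear for invertibility. If perturbations converging to $\grad f$ had fixed irreducible critical points, these would subconverge to $(0,0)$ by the compactness theorem \cite[Sections 10.7 and 11.6]{KM}. But the Hessian on $\V$ at $(0,0)$ is the invertible operator $*d\oplus D_\q$, so the inverse function theorem rules this out.

Admissibility is obtained in \cite[Sections 12 and 15.1]{KM} from the Baire and Sard--Smale theorems. That argument needs three kinds of test function, and we have only to make them invariant.

\smallskip\noindent
(1) \emph{The reducible.} We need a function whose Hessian splits a given multiple eigenvalue of $D_\q$. The eigenspace is preserved by $\iota$, so it has an orthonormal basis $\phi_1,\ldots,\phi_k$ of eigenvectors of $\iota$. An invariant cut-off of $\sum_j j\,|\langle\psi,\phi_j\rangle_{L^2}|^2$ will do.

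\smallskip\noindent
(2) \emph{Irreducible critical points.} Let $\Gamma\subset\V/S^1$ consist of one such point. For each non-zero element of the cokernel of the linearized equation, \cite{KM} supplies a cylinder function $k$ whose gradient pairs non-trivially with it. The set $\Gamma_0=\Gamma\cap\operatorname{supp}k$ is compact, consists of irreducibles, and is disjoint from $\tau(\Gamma)$. Finitely many coordinates separate $\Gamma_0$ from $\tau(\Gamma)$ and from the reducibles. So there is a cylinder function $\phi$ equal to $1$ near $\Gamma_0$, and to $0$ near $\tau(\Gamma)$ and on the reducibles. Then
\[
\phi k+\tau^*(\phi k)
\]
is invariant, vanishes on the reducibles, and agrees with $k$ near $\Gamma$. It therefore has the same pairing with the cokernel.

\smallskip\noindent
(3) \emph{Trajectories.} Once the critical points are non-degenerate, we use perturbations vanishing on an invariant neighborhood of them. Trajectories whose image in $\V/S^1$ is constant are automatically regular; see \cite[Section 14.6]{KM} for those lying over the reducible. Let $x(t)$ be the image of any other trajectory, and $\Gamma$ its closure. The perturbed functional strictly decreases along $x$, and there is only one reducible critical point in $\V/S^1$. So $x$ has an irreducible limit and, by unique continuation \cite[Section 10.8]{KM}, every $x(t)$ is irreducible.

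No $x(t)$ lies on $\tau(\Gamma)$. Indeed, $x(t)$ is not critical, and if $x(t)=\tau x(t')$ then $t=t'$ because the functional is invariant. Unique continuation would then give $x=\tau x$, and the irreducible limit would be fixed by $\tau$. The test function $k$ of \cite[Section 15.1]{KM} vanishes near the critical points, so $\Gamma_0=\Gamma\cap\operatorname{supp}k$ is again a compact set of irreducibles disjoint from $\tau(\Gamma)$. The construction in (2) now applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:key}]
Take the metric of Theorem \ref{T:vanish}. Apply Lemma \ref{L:trans} to the function $f_N$ of Lemma \ref{L:approx}, obtaining an invariant admissible perturbation $\q$ with no fixed irreducible critical point. If $N$ is large and $\q$ is close to $\grad f_N$, the segment from $D+P$ to $D_\q$ consists of invertible operators, so it has no spectral flow. Hence $\ind(W,\q)$ equals the index of $D^++P$ on $W$, which is zero by Corollary \ref{C:index}.
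\end{proof}


\begin{thebibliography}{99}

\bibitem{AK} S. Akbulut and R. Kirby, \emph{Branched covers of surfaces in 4-manifolds}, Math. Ann. \textbf{252} (1980), 111--131.

\bibitem{Bal} S. Baldridge, \emph{Seiberg--Witten invariants, orbifolds, and circle actions}, arXiv:math/0107092.

\bibitem{DO} A. Donald and B. Owens, \emph{Concordance groups of links}, Algebr. Geom. Topol. \textbf{12} (2012), 2069--2093.

\bibitem{GL} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. \textbf{111} (1980), 423--434.

\bibitem{HMW} J. Hanselman, M. Marengon, and B. Wong, \emph{Correction terms of double branched covers and symmetries of immersed curves}, arXiv:2408.02857.

\bibitem{IT} N. Iida and M. Taniguchi, \emph{Monopoles and transverse knots}, arXiv:2403.15763.

\bibitem{KT} L. Kauffman and L. Taylor, \emph{Signature of links}, Trans. Amer. Math. Soc. \textbf{216} (1976), 351--365.

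\bibitem{KM} P. Kronheimer and T. Mrowka, \emph{Monopoles and three-manifolds}, Cambridge University Press, 2007.

\bibitem{LW} A. Laptev and T. Weidl, \emph{Hardy inequalities for magnetic Dirichlet forms}, Oper. Theory Adv. Appl. \textbf{108} (1999), 299--305.

\bibitem{FLin} F. Lin, \emph{A Morse--Bott approach to monopole Floer homology and the triangulation conjecture}, Mem. Amer. Math. Soc. \textbf{255} (2018), no. 1221.

\bibitem{LRS0} J. Lin, D. Ruberman, and N. Saveliev, \emph{A splitting theorem for the Seiberg--Witten invariant of a homology $S^1\times S^3$}, Geom. Topol. \textbf{22} (2018), 2865--2942.

\bibitem{LRS} J. Lin, D. Ruberman, and N. Saveliev, \emph{On the Fr{\o}yshov invariant and monopole Lefschetz number}, arXiv:1802.07704.

\bibitem{LRS2} J. Lin, D. Ruberman, and N. Saveliev, \emph{On the monopole Lefschetz number of finite order diffeomorphisms}, arXiv:2004.05497.

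\bibitem{LO} P. Lisca and B. Owens, \emph{Signatures, Heegaard Floer correction terms and quasi-alternating links}, arXiv:1302.3190.

\bibitem{Ma} L. Ma, \emph{A surgery formula for the Casson--Seiberg--Witten invariant of integral homology $S^1\times S^3$}, arXiv:1909.01533.

\bibitem{Mur} K. Murasugi, \emph{On the signature of links}, Topology \textbf{9} (1970), 283--298.

\bibitem{Rub} D. Ruberman, \emph{The Seiberg--Witten invariants of manifolds with wells of negative curvature}, arXiv:math/0205234.

\bibitem{Tur} V. Turaev, \emph{Classification of oriented Montesinos links via spin structures}, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 271--289.

\end{thebibliography}

\end{document}
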